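\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Nb}{\overline{N}{}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\len}{length}
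\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Higher duality and depths of Koszul homology]
{Higher Duality and the Depths of Koszul Homology over Gorenstein Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Rahmati and Striuli proved a duality for the Koszul homology of any
ideal of a Gorenstein ring and derived two criteria for the strong
Cohen--Macaulay property. We extend the duality to every codimension, and we
replace both criteria by one necessary and sufficient condition on depths.
We then determine all sequences of depths of Koszul homology that occur for
equidimensional ideals that are strongly Cohen--Macaulay on the punctured
spectrum. This shows that the new criteria are sharp.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the relations that duality imposes among the Koszul
homology modules of an ideal. Let $R$ be a Gorenstein local ring and $I$ an
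ideal of grade $g$ with $\ell=\mu(I)$ minimal generators. Multiplication of
homology classes defines maps
\[
\varphi_i\colon H_{\ell-g-i}(I)\longrightarrow \Hom_R(H_i(I),H_{\ell-g}(I)).
\]
When they are all bijective, $I$ is said to satisfy Poincar\'e duality. This
holds for the maximal ideal, by Avramov and Golod \cite{AG}. By Herzog
\cite{He} it holds whenever $I$ is \emph{strongly Cohen--Macaulay}, meaning
that every nonzero $H_i(I)$ is Cohen--Macaulay. Huneke
\cite[Proposition 2.7]{Hu} showed that reflexivity of the homology is enough.

For an arbitrary ideal, Miller, Rahmati and Striuli
\cite[Theorems A and 1.2]{MRS}, following Chardin \cite{Ch} in the graded
case, prove that
\[
\Ext^g_R(\Ext^g_R(H_i(I),R),R)\cong \Ext^g_R(H_{\ell-g-i}(I),R).
\]
Neither side detects submodules of dimension less than $\dim R/I$. Our first
theorem is a duality in every codimension. Truncating a minimal injective
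resolution of $R$ gives a descending filtration $N^sH_i(I)$, the coniveau
filtration. Let $\Nb^sH_i(I)$ consist of the classes that lie in $N^sH_i(I)$
locally at all primes of height at most $s$; see Theorem~\ref{thm:duality}.

\begin{thmA}
For every ideal $I$ of a Gorenstein local ring $R$, all $s\ge0$ and all $i$,
there is an isomorphism
\[
\Ext^s_R(\Ext^s_R(\Nb^sH_i(I),R),R)\cong \Ext^s_R(N^sH_{\ell-s-i}(I),R).
\]
\end{thmA}

For $s=g$ both submodules are the whole homology, and this is the theorem of
\cite{MRS}. We show that in this case the isomorphism is induced by
$\varphi_i$, which answers the question in \cite[Remark 2.5]{MRS}. For
$s=g+1$ one gets a duality between the submodules that the case $s=g$
discards. We prove Theorem A for maximal Cohen--Macaulay coefficients over
any Cohen--Macaulay ring with a canonical module.

Two criteria for $I$ to be strongly Cohen--Macaulay are given in \cite{MRS}.
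The first, \cite[Theorem B]{MRS}, asks that every $H_i(I)$ satisfy Serre's
condition $S_h$ for some $h\ge\max\{2,\frac12\dim R/I\}$. It is modeled on a
result of Hartshorne and Ogus \cite{HO}, and it contains Golod's theorem
\cite{Go} that Poincar\'e duality suffices when $\dim R/I\le4$. The second,
\cite[Theorems C and 3.4]{MRS}, extends work of Herzog, Vasconcelos and
Villarreal \cite{HVV}. It asks for the sliding depth condition $SD_h$, for
$\mu(I_\p)\le\hgt\p+2h-1$ at all primes $\p\supseteq I$, and for $S_2$ on the
Koszul homology. In Section 2 we replace both by a characterization; see
Theorem~\ref{thm:criterion}.

\begin{thmB}
An ideal $I$ of grade $g$ in a Gorenstein local ring is strongly
Cohen--Macaulay if and only if
\[
\depth H_i(I_\p)+\depth H_j(I_\p)>\hgt\p-\mu(I_\p)+i+j
\]
for all primes $\p\supseteq I$ with $\hgt\p>g$ and all $i,j\ge0$ with
$i+j<\mu(I_\p)-g$.
\end{thmB}

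Section 3 draws the consequences. In the first criterion it is enough to
have $\depth H_i(I)_\p\ge\frac12(\hgt\p-g)$ for $i<\ell-g$, and depth in one
homology module can be traded for depth in others. In the second criterion
the hypothesis $S_2$ can be removed altogether.

In Section 4 we ask what else duality forces. Call $I$ \emph{generalized
strongly Cohen--Macaulay} if it is equidimensional and $I_\p$ is strongly
Cohen--Macaulay for every nonmaximal prime $\p\supseteq I$. Proofs of
criteria like those above reduce to such ideals by localization. Given
integers $n$ and $a$, a \emph{block} is a list of four pairs
\[
(u,i),\quad (v,j),\quad (n+1-u,\,a-i),\quad (n+1-v,\,a-j),
\]
where $i,j,u,v$ are nonnegative integers with $i+j<a$ and $u+v=n-a+i+j$.

\begin{thmC}
Let $n,a\ge1$ and $t_0,\dots,t_a\in\{0,\dots,n\}$. The following are
equivalent.
\begin{itemize}
\item[(a)] Some Gorenstein local ring $R$ has a generalized strongly
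Cohen--Macaulay ideal $I$ with $\dim R/I=n$, $\mu(I)-\grade I=a$, and
$\depth H_q(I)=t_q$ for $0\le q\le a$.
\item[(b)] Whenever $t_q<n$, the pair $(t_q,q)$ lies in a block all of whose
pairs $(p',q')$ satisfy $p'\ge t_{q'}$.
\end{itemize}
\end{thmC}

In fact we determine, up to a factor of two, the possible tables of lengths
of the lower local cohomology of the $H_q(I)$; see Theorems~\ref{thm:blocks}
and~\ref{thm:tables}. Apart from the work already cited, the earlier results
that we know in this direction are individual constraints. Avramov and Herzog
\cite{AH} treat Cohen--Macaulay ideals with $\ell=g+2$, and Puthenpurakal
\cite{Pu} bounds the depth of the top homology module in terms of the others.

The examples for Theorem C come from Theorem~\ref{thm:realize}: up to a free
summand with zero differential, every finite free complex is homotopy
equivalent to a Koszul complex with coefficients. Its model is the theorem of
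Eisenbud and Schreyer \cite[Theorem 5.9]{ES}, which realizes free complexes
as direct images of vector bundles on projective space. The Gorenstein rings
we construct are not reduced, and we do not determine which depth sequences
occur over regular rings; see however Example~\ref{exa:regular}.

We close with notation. Rings are commutative and noetherian. Throughout,
$\y$ is a sequence of $\ell$ elements generating a proper ideal $I$ of grade
$g$, and $K$ is its Koszul complex. We write $H_i(\y;M)$ for the homology of
$K\otimes M$, and $H_i(\y)$ when $M=R$. When $(R,\m)$ is local, $H_i(I)$ is
computed on minimal generators, and we set
\[
d=\dim R,\qquad n=\dim R/I,\qquad a=\ell-g.
\]
We call $I$ equidimensional if its minimal primes all have height $g$. An
$R/I$-module $L$ satisfies $S_h$ if
$\depth L_\p\ge\min\{h,\dim (R/I)_\p\}$ for all $\p\supseteq I$. The zero
module has infinite depth.

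Standard properties of Koszul complexes are in \cite[Section 1.6]{BH}. Over a
Cohen--Macaulay local ring, $H_i(\y)$ is nonzero exactly for $0\le i\le a$,
and then has dimension $n=d-g$. Moreover
\begin{equation}\label{eq:gens}
H_i(\y)\cong\bigoplus_k H_{i-k}(I)^{\binom{\ell-\mu(I)}{k}},
\end{equation}
so the strong Cohen--Macaulay property can be tested on any generating
sequence, and it localizes. We also use the following.

\begin{fact}
Let $R$ be Cohen--Macaulay with canonical module $\omega$, and let $f$ be a
map of finitely generated modules. If $f$ is injective at all primes of
height at most $s$ and surjective at all primes of height at most $s+1$, then
$\Ext^s_R(f,\omega)$ is bijective.
\end{fact}

Indeed, $\Ext^t_R(\ker f,\omega)=0$ for $t\le s$ and
$\Ext^t_R(\coker f,\omega)=0$ for $t\le s+1$.

\section{Spectral sequence and duality in every codimension}

In this section $R$ is a Cohen--Macaulay ring with canonical module $\omega$,
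and $M$ is a maximal Cohen--Macaulay module. Set $M^\dagger=\Hom_R(M,\omega)$,
so that $M^{\dagger\dagger}\cong M$. The spectral sequence below is the one
used in \cite[Construction 1.1 and Theorem 1.6]{MRS}. We also keep track of
the filtration on its abutment, which is the filtration by codimension of
support from \cite[Chapter IV]{RD}.

\begin{con}\label{con:ss}
Let $J$ be the minimal injective resolution of $\omega$. Thus $J^s$ is the
direct sum of the injective hulls of the $R/\p$ with $\hgt\p=s$. Put
$Z^s=\ker(J^s\to J^{s+1})$. The complex $C(M)=\Hom_R(M^\dagger,J)$ is a
resolution of $M$, and we define
\[
N^sH_i(\y;M)=\operatorname{im}\bigl(H_i(K\otimes C(M)^{\ge s})\to
H_i(K\otimes C(M))=H_i(\y;M)\bigr).
\]
This submodule commutes with localization and vanishes at primes of height
less than $s$. Let $\Nb^sH_i(\y;M)$ be the submodule of classes that lie in
$N^sH_i(\y;M)$ after localizing at each prime of height at most $s$. The two
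submodules agree at such primes, and $H_i(\y;M)/\Nb^sH_i(\y;M)$ has no
associated prime of height greater than $s$.

Set $X=K\otimes M$. By self-duality of $K$, the complex $\Hom_R(X,J)$ is a
shift of $K\otimes C(M^\dagger)$, compatibly with truncation of $J$.
Filtering it by the subcomplexes $\Hom_R(X,J^{\ge s})$ gives a spectral
sequence
\begin{equation}\label{eq:ss}
E_2^{s,i}=\Ext^s_R(H_i(\y;M),\omega)\Rightarrow H_{\ell-s-i}(\y;M^\dagger),
\qquad d_r\colon E_r^{s,i}\to E_r^{s+r,\,i-r+1}.
\end{equation}
The term $E_\infty^{s,i}$ is the subquotient $N^s/N^{s+1}$ of
$H_{\ell-s-i}(\y;M^\dagger)$.
\end{con}

\begin{lem}\label{lem:first}
Let $H=H_i(\y;M)$. Then $N^gH=\Nb^gH=H$, and $N^{g+1}H=\Nb^{g+1}H$ is the
largest submodule $T$ of $H$ that vanishes at all primes of height at most
$g$.
\end{lem}

\begin{proof}
By symmetry we may argue for $H=H_{\ell-g-i}(\y;M^\dagger)$. Since $I$
annihilates the homology of $X$, the complex $\Hom_R(X,J^t)$ is exact for
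$t<g$. Hence $\Hom_R(X,J^{\ge g})\to\Hom_R(X,J)$ is a quasi-isomorphism, and
$N^gH=H$. It follows that $N^{g+1}H$ is the kernel of a map
$H\to\Hom_R(H_i(\y;M),J^g)$. All associated primes of the target have height
$g$, so $T\subseteq N^{g+1}H\subseteq\Nb^{g+1}H\subseteq T$.
\end{proof}

\begin{thm}\label{thm:duality}
For all $s\ge0$ and all $i$ there is a homomorphism
\[
\psi^s_i\colon N^sH_{\ell-s-i}(\y;M^\dagger)\longrightarrow
\Ext^s_R(\Nb^sH_i(\y;M),\omega)
\]
that is bijective at primes of height at most $s$ and surjective at primes of
height $s+1$. It induces an isomorphism
\[
\Ext^s_R\bigl(\Ext^s_R(\Nb^sH_i(\y;M),\omega),\omega\bigr)\cong
\Ext^s_R\bigl(N^sH_{\ell-s-i}(\y;M^\dagger),\omega\bigr).
\]
For $s=g$ the map $\psi^g_i$ is the edge homomorphism of \eqref{eq:ss}.
\end{thm}

\begin{proof}
Write $H=H_i(\y;M)$ and $H'=H_{\ell-s-i}(\y;M^\dagger)$. As $\Nb^sH$ vanishes
at primes of height less than $s$, we have $\Hom_R(\Nb^sH,J^t)=0$ for $t<s$.
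Therefore
\[
\Ext^s_R(\Nb^sH,\omega)=\Hom_R(\Nb^sH,Z^s),
\]
and every associated prime of this module has height $s$.

Let $A=H^{s+i}(\Hom_R(X,J^{\ge s}))$. By construction there is a surjection
$\alpha\colon A\to N^sH'$. A class in $A$ is represented by a chain map from
$X$ to a shift of $J^{\ge s}$, and this induces a map
$H\to H^s(J^{\ge s})=Z^s$. So we also have maps
\[
A\xrightarrow{\ \gamma\ }\Hom_R(H,Z^s)\xrightarrow{\ \rho\ }
\Hom_R(\Nb^sH,Z^s),
\]
where $\rho$ is restriction. All three maps commute with localization.

\emph{Primes of height $s$.} We claim that at such a prime $\rho\gamma$ is
surjective and has the same kernel as $\alpha$. Localize, so that $(R,\m)$
has dimension $s$. Now $Z^s=J^s$ is injective, so $\gamma$ is bijective and
$\rho$ is surjective. In the derived category the inclusion
$\iota\colon J^{\ge s}\to J$ is the natural map $\RG\omega\to\omega$.
Likewise $K\otimes C(M)^{\ge s}\to K\otimes C(M)$ is the natural map
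$\RG X\to X$, because $C(M)^s$ is $\m$-torsion and the lower terms are sums
of modules over localizations at nonmaximal primes. Thus $\Nb^sH=N^sH$ is the
image of $H_i(\RG X)$ in $H$.

View $f\in A$ as a morphism $X\to\Sigma^iJ^s$, so that $\alpha(f)=\iota f$.
By local duality \cite[Theorem V.6.2]{RD}, the map
\[
\Ext^{s+i}_R(X,\omega)\longrightarrow\Hom_R(H_i(\RG X),J^s)
\]
induced by $\RG$ is the completion map of a finitely generated module, so it
is injective. Since $\RG(\iota)$ is an isomorphism, $\iota f=0$ if and only
if the composite $\RG X\to X\to\Sigma^iJ^s$ is zero on homology. This says
exactly that $\rho\gamma(f)=0$, and the claim follows.

\emph{Definition of $\psi^s_i$.} Return to the original ring. By the claim,
the submodule $\rho\gamma(\ker\alpha)$ of $\Hom_R(\Nb^sH,Z^s)$ vanishes at all
primes of height $s$, so it is zero. Hence $\rho\gamma=\psi^s_i\alpha$ for a
unique map $\psi^s_i$. It is bijective at primes of height $s$ by the claim,
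and its source and target vanish at primes of smaller height.

\emph{Primes of height $s+1$.} Localize so that $(R,\m)$ has dimension $s+1$.
We show that $\gamma$ and $\rho$ are surjective. Given a map $H\to Z^s$,
regard it as a map from the cycles of $X_i$ to $J^s$, and extend it to
$f_s\colon X_i\to J^s$. The composite $X_i\to J^s\to J^{s+1}$ kills the
cycles. As $J^{s+1}$ is injective, the composite factors through the
differential $X_i\to X_{i-1}$ by way of a map
$f_{s+1}\colon X_{i-1}\to J^{s+1}$. Since $J^{s+2}=0$, the pair
$(f_s,\pm f_{s+1})$ is a cocycle. So $\gamma$ is surjective.

Let $L=H/\Nb^sH$. The complex $J^{\ge s}$ is an injective resolution of
$Z^s$, so the cokernel of $\rho$ embeds in
$\Ext^1_R(L,Z^s)=\Ext^{s+1}_R(L,\omega)$. The Matlis dual of this module is
$H^0_\m(L)$, which is zero because $L$ has no associated prime of height
$s+1$. So $\rho$ is surjective.

The isomorphism now follows from the Fact in the introduction. For $s=g$ the
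maps $\alpha$ and $\rho$ are bijective by Lemma~\ref{lem:first} and its
proof, and $\gamma\alpha^{-1}$ is the edge homomorphism.
\end{proof}

For the rest of the section $R$ is Gorenstein and local, $M=\omega=R$, and
$H_i=H_i(\y)$. Theorem~\ref{thm:duality} then gives Theorem A. We spell out
the cases $s=g+1$ and $s=d$. The first is an analogue of the Blanchfield
pairing on torsion submodules \cite{Bl}.

\begin{cor}
Let $T_i$ be the largest submodule of $H_i$ of dimension less than $n$. Then
\[
\Ext^{g+1}_R(\Ext^{g+1}_R(T_i,R),R)\cong\Ext^{g+1}_R(T_{a-1-i},R),
\]
and $H_i$ and $H_{a-1-i}$ have the same associated primes of height $g+1$.
The finite length modules $N^dH_i$ and $N^dH_{\ell-d-i}$ are Matlis dual.
\end{cor}

\begin{proof}
Take $s=g+1$ and use Lemma~\ref{lem:first}. A prime of height $g+1$ is
associated to $H_i$ exactly when it supports $T_i$, and $\psi^{g+1}_i$ is
bijective at that prime. For $s=d$ we have $\Nb^d=N^d$, and $\psi^d_i$ is
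bijective.
\end{proof}

From now on write $\psi_i\colon H_{a-i}\to\Ext^g_R(H_i,R)=\Hom_R(H_i,Z^g)$
for the edge homomorphism. Since $E_2^{g,0}$ is the corner of
\eqref{eq:ss}, the map $\psi_0$ is bijective. So $\tau(x)=\psi_0(x)(1)$
identifies $H_a$ with the submodule of $Z^g$ annihilated by $I$, and hence
identifies $\Hom_R(H_i,H_a)$ with $\Hom_R(H_i,Z^g)$.

\begin{prp}
Under this identification $\psi_i=\pm\varphi_i$.
\end{prp}

\begin{proof}
The self-duality of $K$ sends $z$ to the functional $\theta(z)$ whose value
on $x$ is, up to sign, the top coefficient of $zx$. Let $z\in K_{a-i}$ and
$w\in K_i$ be cycles. Choose a cocycle $f$ in $\Hom_R(K,J^{\ge g})$ that is
cohomologous to $\theta(z)$ in $\Hom_R(K,J)$. Precomposition with
multiplication by $w$ commutes up to sign with the differential, preserves
$\Hom_R(K,J^{\ge g})$, and sends $\theta(z)$ to $\pm\theta(zw)$. So the
cocycle $x\mapsto f(wx)$ represents $\pm[zw]$. Evaluating it at $1$ gives
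$\psi_i([z])([w])=\pm\tau([zw])$, with a sign depending only on the degrees.
\end{proof}

\section{Local cohomology and a depth criterion}

In this section and the next, $(R,\m)$ is a Gorenstein local ring, and
$H_q=H_q(\y)$. We show that the local cohomology of the Koszul homology of a
generalized strongly Cohen--Macaulay ideal is assembled from blocks, and we
deduce Theorem B.

\begin{dfn}
A quadruple $\beta=(i,j,u,v)$ of nonnegative integers is \emph{admissible}
for $(n,a)$ if $i+j<a$ and $u+v=n-a+i+j$. Let $B_\beta(p,q)$ be the number of
times that $(p,q)$ occurs in the block
\[
(u,i),\quad (v,j),\quad (n+1-u,\,a-i),\quad (n+1-v,\,a-j).
\]
Note that $u+v<n$.
\end{dfn}

\begin{thm}\label{thm:blocks}
Let $I$ be generalized strongly Cohen--Macaulay with $n\ge1$. There are
integers $m_\beta\ge0$, indexed by the admissible quadruples, such that
\[
2\len H^p_\m(H_q)=\sum_\beta m_\beta B_\beta(p,q)
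\qquad\text{for } 0\le p<n \text{ and } 0\le q\le a.
\]
\end{thm}

The idea is to record the cokernels and kernels of the edge homomorphisms as
two extra rows of the spectral sequence. In the enlarged table everything
cancels in pairs, and the table is centrally symmetric. Step 2 below rests on
the duality between the local cohomology of a module and that of its dual,
which underlies \cite{HO}; see also \cite{Sc}.

\begin{proof}
For a nonmaximal prime $\p\supseteq I$, the module $(H_q)_\p$ is
Cohen--Macaulay of dimension $\hgt\p-g$. So in \eqref{eq:ss} the term
$E_2^{s,q}=\Ext^s_R(H_q,R)$ has finite length for $s>g$. It vanishes unless
$g\le s\le d$ and $0\le q\le a$. Put $D_q=\Ext^g_R(H_q,R)$. The map
$\psi_q\colon H_{a-q}\to D_q$ has image $E_\infty^{g,q}$ and kernel
$N^{g+1}H_{a-q}$. On the rectangle $0\le p\le n+1$, $0\le q\le a$ define
\[
c(p,q)=\begin{cases}
\len E_2^{d-p,q}=\len H^p_\m(H_q) & \text{if } p<n,\\
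\len\coker\psi_q & \text{if } p=n,\\
\len\ker\psi_q & \text{if } p=n+1.
\end{cases}
\]
The equality in the first line is local duality.

\emph{Step 1: cancellation.} For $r\ge2$ and $p\le n$, let $e_r(p,q)$ be the
length of the image of the differential $d_r$ leaving $E_r^{d-p,q}$. Put
$e_r(n+1,q)=\len E_\infty^{g+r-1,\,q-r+1}$, and $e_r(p,q)=0$ for $p>n+1$.
These numbers are finite. The module measured by $e_r(n+1,q)$ is a
subquotient both of $H_{a-q}$ and of $E_2^{d-(n+1-r),\,q-r+1}$. Thus in all
cases $e_r(p,q)=0$ unless both $(p,q)$ and $(p-r,q-r+1)$ lie in the
rectangle. We have
\begin{equation}\label{eq:cancel}
c(p,q)=\sum_{r\ge2}e_r(p,q)+\sum_{r\ge2}e_r(p+r,\,q+r-1).
\end{equation}
For $p<n$, the right side counts the outgoing differentials, the incoming
differentials, and the surviving term $E_\infty^{d-p,q}$, which is the summand
$r=n+1-p$ of the second sum. For $p=n$ it counts the outgoing differentials,
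whose images are the factors of a filtration of $E_2^{g,q}/E_\infty^{g,q}$.
For $p=n+1$ it counts the factors of the filtration of $N^{g+1}H_{a-q}$. In
particular $c$ is finite.

If $e_r(p,q)\ne0$, set $u=p-r$, $i=q-r+1$, $v=n+1-p$ and $j=a-q$. These
integers are nonnegative, $i+j=a+1-r<a$, and $u+v=n+1-r=n-a+i+j$. So
$\beta=(i,j,u,v)$ is admissible, and it determines $(r,p,q)$. Set
$m_\beta=e_r(p,q)$, and $m_\beta=0$ for the remaining $\beta$. Writing
$\delta_{(p,q)}$ for the indicator function of a pair, \eqref{eq:cancel}
becomes
\begin{equation}\label{eq:half}
c=\sum_\beta m_\beta\bigl(\delta_{(u,i)}+\delta_{(n+1-v,\,a-j)}\bigr).
\end{equation}

\emph{Step 2: symmetry.} We claim that
\begin{equation}\label{eq:sym}
c(p,a-q)=c(n+1-p,q)
\end{equation}
on the whole rectangle. The complex $Y=\RHom_R(H_q,R)$ has lowest cohomology
$D_q$, in degree $g$, and its higher cohomology has finite length. Moreover
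$\RG Y\simeq\RHom_R(H_q,\RG R)$ has cohomology only in degree $d$. Applying
$\RG$ to the triangle $\Sigma^{-g}D_q\to Y\to\tau^{>g}Y$ gives, for $p<n$,
\[
H^p_\m(D_q)\cong\begin{cases}0&\text{if } p\le1,\\
\Ext^{g+p-1}_R(H_q,R)&\text{if } p\ge2.\end{cases}
\]
The kernel and cokernel of $\psi_q$ have finite length. So, again for $p<n$,
\[
H^p_\m(H_{a-q})\cong\begin{cases}\ker\psi_q&\text{if } p=0,\\
\coker\psi_q&\text{if } p=1,\\
H^p_\m(D_q)&\text{if } p\ge2.\end{cases}
\]
As $g+p-1=d-(n+1-p)$, this proves \eqref{eq:sym} for $p<n$. Replacing $(p,q)$
by $(n+1-p,a-q)$ proves it for $p>1$. The only case left is $p=n=1$. Then all
differentials vanish, so both sides are zero.

Finally, add \eqref{eq:half} to its image under
$(p,q)\mapsto(n+1-p,a-q)$. By \eqref{eq:sym} the result is
$2c=\sum_\beta m_\beta B_\beta$.
\end{proof}

We state the criterion for arbitrary generating sequences, since minimality
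is lost on localizing.

\begin{thm}\label{thm:criterion}
The ideal $I$ is strongly Cohen--Macaulay if and only if, for every prime
$\p\supseteq I$ with $\hgt\p>g$, there is a generating sequence
$\z=z_1,\dots,z_m$ of $I_\p$ such that
\begin{equation}\label{eq:ineq}
\depth H_i(\z;R_\p)+\depth H_j(\z;R_\p)>\hgt\p-m+i+j
\end{equation}
for all $i,j\ge0$ with $i+j<m-g$. In that case every generating sequence has
this property.
\end{thm}

\begin{proof}
For $i+j<m-g$ the right side of \eqref{eq:ineq} is less than $\hgt\p-g$.
Hence
\begin{equation}\label{eq:auto}
\text{\eqref{eq:ineq} holds as soon as one of the two depths is at least }
\hgt\p-g.
\end{equation}
If $I$ is strongly Cohen--Macaulay, then it is equidimensional and both
depths equal $\hgt\p-g$. This proves necessity and the last assertion.

Conversely, assume the inequalities. Suppose that $\p$ is a minimal prime of
$I$ of height $e>g$. Then $H_0(\z;R_\p)$ and $H_{m-e}(\z;R_\p)$ are nonzero of
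finite length, and \eqref{eq:ineq} for $(i,j)=(0,m-e)$ reads $0>0$. So $I$ is
equidimensional.

If $I$ is not strongly Cohen--Macaulay, choose $\p\supseteq I$ minimal such
that $I_\p$ is not. Then $\hgt\p>g$, and $I_\p$ is generalized strongly
Cohen--Macaulay of grade $g$. Apply Theorem~\ref{thm:blocks} to $\z$ over
$R_\p$. Some $m_\beta$ is positive, say for $\beta=(i,j,u,v)$. Since $u$ and
$v$ are less than $\hgt\p-g$, the $u$th local cohomology of $H_i(\z;R_\p)$
and the $v$th local cohomology of $H_j(\z;R_\p)$ are nonzero. So the left
side of \eqref{eq:ineq} is at most $u+v=\hgt\p-m+i+j$, a contradiction.
\end{proof}

\section{Serre conditions and sliding depth}

We now compare Theorem~\ref{thm:criterion} with the two criteria of
\cite{MRS}.

\begin{cor}\label{cor:serre}
Each of the following conditions implies that $I$ is strongly
Cohen--Macaulay.
\begin{itemize}
\item[(a)] $\depth(H_i)_\p\ge\frac12(\hgt\p-g)$ for all primes
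$\p\supseteq I$ and all $0\le i<a$.
\item[(b)] $I$ is equidimensional and $H_i$ satisfies $S_{h_i}$ for
$0\le i<a$, where the integers $h_i\ge0$ satisfy
\[
h_i+h_j>d-\ell+i+j\qquad\text{whenever } i+j<a.
\]
\end{itemize}
\end{cor}

\begin{proof}
We verify \eqref{eq:ineq} for $\z=\y$. In case (a) its left side is at least
$\hgt\p-g$, which exceeds its right side. In case (b) we have
$\dim(R/I)_\p=\hgt\p-g$. By \eqref{eq:auto} we may assume that both depths are
smaller than this. They are then at least $h_i$ and $h_j$, and
$d\ge\hgt\p$.
\end{proof}

\begin{rmk}
If $R/I$ satisfies $S_2$, then $I$ is equidimensional \cite{Ha}. So
\cite[Theorem B]{MRS} follows from (a), and also from (b) with all $h_i$
equal. The hypothesis of that theorem makes the homology Cohen--Macaulay at
all primes of height at most $g+h$, whereas (a) asks for only half the
dimension at each prime. Neither (a) nor (b) involves $H_a$.

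If $i+j<a$, then $i$ or $j$ is less than $a/2$. So by (b), for any integer
$k$ with $n/2\le k\le n$, it suffices that $I$ be equidimensional, that $H_i$
satisfy $S_k$ for $i<a/2$, and that $H_i$ satisfy $S_{n-k}$ for
$a/2\le i<a$.
\end{rmk}

Following \cite{HSV}, the ideal $I$ satisfies $SD_h$ if
\[
\depth H_i(I)\ge\min\{d-g,\ d-\mu(I)+i+h\}\qquad\text{for all } i.
\]

\begin{cor}\label{cor:sd}
Let $h\ge0$. If $I$ satisfies $SD_h$, and
$\mu(I_\p)\le\hgt\p+2h-1$ for every prime $\p\supseteq I$ with $\hgt\p>g$,
then $I$ is strongly Cohen--Macaulay.
\end{cor}

\begin{proof}
Let $\p\supseteq I$ have height $e>g$, and set $\ell=\mu(I)$ and
$m=\mu(I_\p)$. Every nonzero finitely generated module $L$ has depth
$d-\max\{s:\Ext^s_R(L,R)\ne0\}$, so $\depth L_\p\ge\depth L-(d-e)$. By
\eqref{eq:gens}, the module $H_i(I_\p)$ is a direct summand of
$H_{i+\ell-m}(I)_\p$. Therefore
\[
\depth H_i(I_\p)\ge\min\{e-g,\ e-m+i+h\}.
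\]
To verify \eqref{eq:ineq} for minimal generators of $I_\p$, we may assume by
\eqref{eq:auto} that both depths are less than $e-g$. Their sum is then at
least $(e-m+i+j)+(e-m+2h)$, and $e-m+2h\ge1$ by hypothesis.
\end{proof}

For $h=0$ this recovers \cite[Theorem 1.4]{HVV}. For $h\ge1$ it gives
\cite[Theorem 3.4]{MRS} without its hypothesis that the Koszul homology
satisfy $S_2$. In particular, both cases of \cite[Theorem C]{MRS} hold with
no Serre condition on $R/I$ or on $H_1(I)$.

\section{Realization and sharpness}

We prove a converse to Theorem~\ref{thm:blocks}. The first step is to turn
an arbitrary free complex into a Koszul complex.

\begin{thm}\label{thm:realize}
Let $Q$ be a ring, let $a\ge1$, and set $P=Q[y_1,\dots,y_a]$. Let
\[
F\colon\quad 0\to F_a\xrightarrow{\partial_a}F_{a-1}\to\cdots
\xrightarrow{\partial_1}F_0\to0
\]
be a complex of finite free $Q$-modules. There is a $P$-module $W$, finite
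free over $Q$ and annihilated by a power of $(\y)$, whose Koszul complex
$K(\y;W)$ is homotopy equivalent over $Q$ to $F\oplus U$, where $U$ is a
complex of finite free $Q$-modules with zero differential.
\end{thm}

\begin{proof}
Let $K_s(m)$ be the Koszul complex over $P$ on $y_s^m$, with basis $e_s$ in
degree one and $1$ in degree zero. Consider the maps
\[
\begin{array}{lll}
K_s(m)\to K_s(m+1), & e_s\mapsto e_s, & 1\mapsto y_s;\\[2pt]
K_s(m)\to K_s(m'), & e_s\mapsto 1, & 1\mapsto 0;\\[2pt]
K_s(m+1)\to K_s(m), & e_s\mapsto y_se_s, & 1\mapsto 1.
\end{array}
\]
The first and third are chain maps. The second has degree $-1$, and both of
its composites with the differentials vanish. For $0\le j\le a$ set
\[
G^j=\bigotimes_{s\le j}K_s(a+1-j)\ \otimes\ \bigotimes_{s>j}K_s(j+1),
\]
with differential $\delta$. This is the Koszul complex on a regular sequence
of positive powers of the variables. It resolves a module $W_j$ that is
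finite free over $Q$ and annihilated by a power of $(\y)$.

For $1\le j\le a$ define $\epsilon_j\colon G^j\to G^{j-1}$ as the tensor
product, with the usual sign rule, of the first map in the factors $s<j$, the
second map in the factor $s=j$, and the third map in the factors $s>j$. Then
$\epsilon_j$ has degree $-1$, and $\delta\epsilon_j+\epsilon_j\delta=0$.
Modulo $(\y)$ it sends $e_1\cdots e_j$ to $\pm e_1\cdots e_{j-1}$ and kills
every other monomial in the $e_s$. Replacing $\epsilon_j$ by its negative if
necessary, we take the sign to be $+$.

Regard each $F_j$ as a module in degree zero, and set
\[
G=\bigoplus_{j=0}^aG^j\otimes_QF_j,\qquad
\Delta=\delta\otimes1+\sum_{j=1}^a\epsilon_j\otimes\partial_j.
\]
Then $\Delta^2=0$, because $\delta$ anticommutes with $\epsilon_j$ and
$\partial_{j-1}\partial_j=0$. The partial sums over $j\le k$ are
subcomplexes, and the successive quotients resolve the modules
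$W_k\otimes_QF_k$. So $G$ is a $P$-free resolution of $W=H_0(G)$, and $W$ is
an iterated extension of the $W_k\otimes_QF_k$. In particular $W$ is finite
free over $Q$ and annihilated by a power of $(\y)$.

The maps
\[
K(\y;W)\longleftarrow K(\y;P)\otimes_PG\longrightarrow G/(\y)G
\]
are quasi-isomorphisms of bounded complexes of free $Q$-modules, and hence
are homotopy equivalences over $Q$. In $G/(\y)G$ the summands
$e_1\cdots e_j\otimes F_j$ of $G^j\otimes_Q F_j$ form a copy of $F$. The
remaining monomials span a complement on which the differential is zero.
\end{proof}

\begin{prp}\label{prp:gor}
Let $Q$ be a Gorenstein local ring, let $F$ be as in
Theorem~\ref{thm:realize}, and let $g\ge0$. There are a Gorenstein local
$Q$-algebra $R$ and an ideal $I$ of grade $g$ with $\mu(I)=g+a$, such that
$R/I$ is finite over $Q$, is the direct sum of $Q$ and a nilpotent ideal, and
\[
H_q(I)\cong H_q(F)\oplus H^{a-q}(\Hom_Q(F,Q))\oplus(\text{a finite free module})
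\]
as $Q$-modules, for all $q$.
\end{prp}

\begin{proof}
Adjoining $g$ power series variables to the ring and to the ideal does not
change the Koszul homology, so we may take $g=0$. Write
$(-)^*=\Hom_Q(-,Q)$. Take $W$ from Theorem~\ref{thm:realize}, and choose
$t\ge2$ such that $W$ is a module over $S=P/(y_1^t,\dots,y_a^t)$. Form the
trivial extensions
\[
B=S\ltimes W\qquad\text{and}\qquad R=B\ltimes B^*.
\]
The local ring $B$ is finite free over $Q$, so it is Cohen--Macaulay with
canonical module $B^*$. Hence $R$ is Gorenstein \cite{Re}. The ideal
$I=(\y)R$ is nilpotent, and $\y$ generates it minimally, as one sees in the
quotient $S$ of $R$. The assertions about $R/I$ are clear.

As a $P$-module, $R=S\oplus W\oplus S^*\oplus W^*$. For any $P$-module $V$,
self-duality of the Koszul complex gives
$H_q(\y;V^*)\cong H^{a-q}(K(\y;V)^*)$. Now $K(\y;W)$ is homotopy equivalent to
$F\oplus U$. Similarly, $K(\y;S)$ is homotopy equivalent to
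$K(y_1^t,\dots,y_a^t;P)\otimes_PQ$, which has zero differential. The formula
follows.
\end{proof}

\begin{thm}\label{thm:tables}
Let $n,a\ge1$ and $g\ge0$, and choose an integer $m_\beta\ge0$ for each
admissible quadruple $\beta$. There are a Gorenstein local ring $(R,\m)$ and
a generalized strongly Cohen--Macaulay ideal $I$ of grade $g$, with
$\dim R/I=n$ and $\mu(I)=g+a$, such that
\[
\len H^p_\m(H_q(I))=\sum_\beta m_\beta B_\beta(p,q)
\qquad\text{for } 0\le p<n \text{ and } 0\le q\le a.
\]
\end{thm}

\begin{proof}
Let $Q$ be a regular local ring of dimension $n$ with residue field $k$, and
let $L$ be the Koszul complex resolving $k$. For $0\le w\le n+1$ put
$\Omega^w=\coker(L_{w+1}\to L_w)$. For $w\ge2$ this is also the kernel of
$L_{w-1}\to L_{w-2}$. Each $\Omega^w$ is free on the punctured spectrum. For
$p<n$, its $p$th local cohomology is $k$ if $p=w$, and is zero otherwise.

For $\beta=(i,j,u,v)$ let $F_\beta$ be the segment
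\[
0\to L_{n-v}\to\cdots\to L_u\to0
\]
of $L$, placed in degrees $a-j,\dots,i$. This makes sense because
$n-v-u=a-j-i\ge1$. Its homology is $\Omega^u$ in degree $i$, is
$\Omega^{n+1-v}$ in degree $a-j$, and is zero elsewhere. By self-duality of
$L$, the module $H^{a-q}(\Hom_Q(F_\beta,Q))$ is $\Omega^v$ for $q=j$, is
$\Omega^{n+1-u}$ for $q=a-i$, and is zero otherwise.

Apply Proposition~\ref{prp:gor} to $F=\bigoplus_\beta F_\beta^{m_\beta}$. The
rings $R/I$ and $Q$ have the same spectrum and the same residue fields. So $I$
is equidimensional, and depths and lengths of local cohomology can be
computed over $Q$. Each $H_q(I)$ is free on the punctured spectrum of $Q$, so
$I$ is generalized strongly Cohen--Macaulay. The lengths are as stated.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume (a), and let $t_q<n$. Then $H^{t_q}_\m(H_q(I))\ne0$, so by
Theorem~\ref{thm:blocks} the pair $(t_q,q)$ lies in a block with
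$m_\beta>0$. Let $(p',q')$ be any pair of this block. If $p'<n$, then
$H^{p'}_\m(H_{q'}(I))\ne0$, so $p'\ge t_{q'}$. If $p'\ge n$, this inequality is
automatic.

Assume (b). Choose one block as in (b) for each $q$ with $t_q<n$, and apply
Theorem~\ref{thm:tables} to their sum. Then $H^p_\m(H_q(I))$ vanishes for
$p<t_q$, and it is nonzero for $p=t_q$ when $t_q<n$. Hence
$\depth H_q(I)=t_q$.
\end{proof}

The next result shows that the bounds in Section 3 cannot be relaxed. Note
that $d-\ell=n-a$.

\begin{cor}\label{cor:sharp}
\begin{itemize}
\item[(a)] Let $n,a\ge1$, and let $h_0,\dots,h_a\ge0$ be integers with
$h_{q+1}\le h_q+1$ for all $q<a$. Suppose that $h_i+h_j\le n-a+i+j$ for some
$i,j$ with $i+j<a$. Then some Gorenstein local ring has an equidimensional
ideal $I$ with $\dim R/I=n$ and $\mu(I)-\grade I=a$ that is not strongly
Cohen--Macaulay, although each $H_q(I)$ satisfies $S_{h_q}$.
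\item[(b)] For every $h\ge0$, Corollary~\ref{cor:sd} fails if $2h-1$ is
replaced by $2h$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Choose $u\ge h_i$ and $v\ge h_j$ with $u+v=n-a+i+j$. Since $i<a-j$,
\[
n+1-v=u+(a-j-i)+1>h_i+(a-j-i)\ge h_{a-j},
\]
and likewise $n+1-u>h_{a-i}$. So the ideal that Theorem~\ref{thm:tables}
provides for the single block of $(i,j,u,v)$ has
$\depth H_q(I)\ge\min\{h_q,n\}$ for all $q$. It is strongly Cohen--Macaulay on
the punctured spectrum, but not at $\m$, because $u<n$.

(b) Take $n=1$, $a=2h+1$ and the single block of $(h,h,0,0)$. Then $H_h(I)$
has depth zero and the other homology modules have depth one. So $I$
satisfies $SD_h$, which here reads $\depth H_i(I)\ge\min\{1,i-h\}$. The only
prime over $I$ of height greater than $g$ is $\m$, and $\mu(I)=d+2h$.
\end{proof}

Part (a) applies to a constant sequence whenever $2h<n$, with $i=0$ and
$j=a-1$. This bound is sharp over regular rings as well. The following
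example uses the classical link between quasi-Gorenstein rings and almost
complete intersections; compare \cite{Ku}.

\begin{exa}\label{exa:regular}
Let $h\ge1$, $n=2h+1$ and $Q=k[[x_1,\dots,x_n]]$. In the notation above,
$\Omega^{h+1}$ is reflexive and isomorphic to its $Q$-dual. Put
$B=Q\ltimes\Omega^{h+1}$ and $A=B\ltimes\Hom_Q(B,Q)$. Then $A$ has depth
$h+1<n$ and is free on the punctured spectrum of $Q$. As $B$ is reflexive,
the canonical module $\Hom_Q(A,Q)$ of $A$ is isomorphic to $A$.

Write $A=R/\mathfrak a$ with $R$ a power series ring over $k$. Choose a
maximal regular sequence $\z$ in $\mathfrak a$ and set $S=R/(\z)$. The ideal
$(0:_S\mathfrak a)$ is a canonical module of $A$, so it is generated by the
image of one element $f\in R$, with annihilator $\mathfrak aS$. The homology
of the sequence $\z,f$ is $H_0=S/fS$ and $H_1=\mathfrak aS$. The exact
sequences
\[
0\to A\to S\to H_0\to0\qquad\text{and}\qquad 0\to H_1\to S\to A\to0
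\]
give $\depth H_0=h$ and $\depth H_1=h+2$. On the punctured spectrum of $S$,
the second sequence shows that $H_1$ is maximal Cohen--Macaulay, and its dual
shows that $H_0\cong\Hom_S(H_1,S)$ is too.

Thus $I=(\z,f)$ is an ideal of a regular local ring with $\dim R/I=2h+1$. Its
Koszul homology satisfies $S_h$, but $R/I$ is not Cohen--Macaulay. For $h=2$
it satisfies Poincar\'e duality by \cite[Remark 2.5]{MRS}, so the bound
$\dim R/I\le4$ in \cite{Go} is also sharp.
\end{exa}

\end{document}
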